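\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\bf\Large A complete classification of radial solutions for strongly repulsive coupled Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\footnotesize
{\bf Abstract.}
We determine all radial solutions of
$$-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j,\qquad u_j\in H^1_0(\Omega),\quad j=1,\dots,N,$$
on a ball or an annulus of $\R^3$ when the coupling is sufficiently repulsive. The constants $\lambda_j,\mu_j>0$ are arbitrary. Beyond one threshold, which does not depend on the solution, the nonzero radial solutions correspond bijectively to the finite words in the letters $\pm1,\dots,\pm N$ with no letter repeated consecutively. Each solution is nondegenerate among radial functions. Its radial Morse index is the length of its word, and the word also gives its componentwise nodal numbers. In particular we can count the solutions that share any prescribed nodal numbers. The proof combines a uniqueness theorem for a scalar equation whose coefficients change from one nodal domain to the next with a linear analysis that is uniform in the number of nodes.

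\medskip
{\bf Keywords:} Exact multiplicity; Componentwise-prescribed node; Coupled Schr\"odinger equations.

\medskip
{\bf 2010 MSC:} 35J47, 35J50, 35A02, 35B25}

\section{Introduction}

\subsection{Main Result}
We study the system
\begin{equation}\label{P}
\begin{cases}
-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j\quad\text{in }\Omega,\\
u_j\in H^1_{0,r}(\Omega),\quad j=1,\dots,N,
\end{cases}
\end{equation}
with $N\ge2$, $\lambda_j,\mu_j>0$ and $\beta_{ij}=\beta_{ji}<0$. The domain $\Omega\subset\R^3$ is an annulus $\{R_0<|x|<R\}$ or a ball $\{|x|<R\}$; in the second case we put $R_0=0$. The space $H^1_{0,r}$ consists of radial functions. Nondegeneracy and the Morse index always refer to this space.

Li and Wang \cite{LW} showed that, under a permutation symmetry, infinitely many solutions of \eqref{P} can share the same componentwise nodal numbers. It is then natural to ask what distinguishes these solutions, how many there are, and whether there are others. We answer these questions for strong repulsion, beginning with their model case.

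\begin{theorem}\label{t:1}
Let $\lambda_j=\lambda$, $\mu_j=\mu$ and $\beta_{ij}=\beta$. There is $\beta_0<0$ such that the following holds for all $\beta\le\beta_0$. Every solution of \eqref{P} is nondegenerate, and for each $k\ge1$ exactly $2N(2N-1)^{k-1}$ solutions have Morse index $k$. Given integers $P_1,\dots,P_N\ge0$ with sum $P$, the number of those for which each $u_j$ is nonzero and changes sign exactly $P_j$ times is
\begin{equation}\label{count}
\frac{2^NN}{P_1!\cdots P_N!}\,k^{P}(N-1)^{k-1-P}\big(1+O(1/k)\big)\qquad\text{as }k\to\infty.
\end{equation}
\end{theorem}

Behind this count is a complete invariant, which needs no symmetry. A \emph{word} is a nonempty finite sequence of \emph{letters} from $\{\pm1,\dots,\pm N\}$. It is \emph{reduced} if consecutive letters are different; thus $(1,-1,2,1)$ is reduced and $(1,1)$ is not. A \emph{peak} of a nonzero solution $U=(u_1,\dots,u_N)$ is a local maximum point of $r\mapsto|U(r)|$ on $[R_0,R]$. If $|u_j|$ is the strictly largest of $|u_1|,\dots,|u_N|$ at a peak, we give that peak the letter $j\operatorname{sgn}u_j$. These letters, read outwards, form the \emph{word of $U$}.

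\begin{theorem}\label{t:main}
Fix $\Omega$, $\lambda_j,\mu_j>0$ and $a_{ij}=a_{ji}>0$, and let $\beta_{ij}=-\kappa a_{ij}$. There is $\kappa_0$ such that the following holds for all $\kappa\ge\kappa_0$.
\begin{itemize}
\item[(A)] Every nonzero solution of \eqref{P} has a well-defined reduced word, and every reduced word belongs to exactly one solution.
\item[(B)] This solution is nondegenerate, and its Morse index is the length of the word.
\item[(C)] The component $u_j$ vanishes identically if and only if neither $j$ nor $-j$ occurs in the word. Otherwise $u_j$ changes sign exactly as often as the subsequence of letters $\pm j$ does.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The main point is that one $\kappa_0$ serves for all words, with no bound on energy, amplitude or nodal numbers. The counting statements of Theorem \ref{t:1} follow from (A)--(C), so they hold in this generality. Some threshold is needed: for $N=2$ and $\beta_{12}>-\sqrt{\mu_1\mu_2}$ the positive solutions are a priori bounded \cite{DWW}. Our $\kappa_0$ is not explicit, and we do not treat unbounded domains or other dimensions.
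\end{remark}

The limit $\kappa\to\infty$ leads to a scalar problem, for which we prove the following.

\begin{theorem}\label{t:scalar}
Let $k\ge1$ and $\lambda_{(i)},\mu_{(i)}>0$ for $i=1,\dots,k$. There is exactly one radial $w\in C^1(\overline\Omega)$, vanishing on $\partial\Omega$, that has exactly $k$ nodal domains, is positive on the innermost one, has only simple zeros, and solves
$$-\Delta w+\lambda_{(i)}w=\mu_{(i)}w^3\qquad\text{on the $i$-th nodal domain}.$$
It is nondegenerate and has Morse index $k$.
\end{theorem}

\begin{example}\rm
Let $N=2$ and $\kappa\ge\kappa_0$. For each $k\ge2$ there are exactly two positive solutions with $k$ peaks. Their words are $(1,2,1,\dots)$ and $(2,1,2,\dots)$, and there are no other positive solutions. Among the $36$ solutions of Morse index $3$, four are semi-trivial, eight have nodal numbers $(0,0)$, twelve have $(1,0)$ and twelve have $(0,1)$. Up to the signs of the components, those with nodal numbers $(1,0)$ are $(1,2,-1)$, $(1,-1,2)$ and $(2,1,-1)$.
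\end{example}

\subsection{Historical Remarks and the Idea of the Present Paper}
System \eqref{P} describes standing waves in mixtures of Bose--Einstein condensates and in nonlinear optics. In the repulsive regime its components tend to segregate, and this produces many solutions. Wei and Weth \cite{WW} found positive radial solutions of the symmetric two-component system with any prescribed number of intersections. Bartsch, Dancer and Wang \cite{BDW} obtained global branches of such solutions. Liu and Wang \cite{LiuW} found one solution for any prescribed nodal numbers, and Li and Wang \cite{LW} found infinitely many under a $\mathbb Z_p$ symmetry. Finer nodal data and bifurcation were studied in \cite{LW2,LMW}, and a priori bounds in \cite{DWW,Q}.

Closest to our work are the results of Terracini and Verzini \cite{TV} and of Casteras and Sourdis \cite{CS}. The former construct positive radial solutions whose pulses belong to the components in a prescribed order, for couplings beyond a threshold that may depend on the pattern. The latter construct radial solutions near a nondegenerate limit profile. These are existence theorems. We know of no earlier description of the whole solution set in the repulsive regime.

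For the scalar field equation, uniqueness of positive solutions goes back to Coffman \cite{C} and Kwong \cite{K}; see \cite{T1} for annuli. Uniqueness of nodal solutions was proved in some balls and annuli by Tanaka \cite{Ta}, and in $\R^n$, $n\ge3$, by Tang \cite{T2}. We claim no novelty for Theorem \ref{t:scalar} on a ball with constant coefficients. What we need is an argument that works on one nodal domain at a time, since the coefficients jump. It uses Kwong's device of matching the sign change of a test function, applied here to a solution of an \emph{inhomogeneous} linearized equation. It also uses a Pohozaev function of the kind studied in \cite{SW}.

For large $\kappa$, a solution consists of scalar bumps joined by thin layers. The general segregation theory is in \cite{NTTV}, and the layer was studied in \cite{BLWZ}. We prove the radial versions that we need. Two exact Wronskian identities, coming from translation and dilation, carry solutions of the linearized system across a layer without any asymptotic expansion. A solution may have arbitrarily many layers, so the errors made at them cannot simply be added up. We therefore compare with the dilation mode of the system itself, which leaves only errors proportional to the $\lambda_j$. These are summable.

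\subsection{The Structure of This Paper}
Section 2 contains the limit analysis of the system and of its linearization, and the nodal properties of all solutions. Theorem \ref{t:scalar} is proved in Section 3. In Section 4 we prove Theorem \ref{t:main} and deduce Theorem \ref{t:1}.

\section{Limiting properties of the strongly coupled equations}

Capital letters denote vector functions. Let $e_1,\dots,e_N$ be the standard basis, $\Sigma$ the union of the coordinate axes, $\Lambda=\operatorname{diag}(\lambda_j)$, and
$$G(U)=\frac\kappa2\sum_{i<j}a_{ij}u_i^2u_j^2,\qquad F(U)=\frac14\sum_j\mu_ju_j^4-G(U).$$
To allow rescaling we consider, for $\rho\in[0,\infty]$ and $\lambda_j,\mu_j\ge0$,
\begin{equation}\label{eq}
\Delta U=\Lambda U-\nabla F(U),\qquad \Delta=\frac{d^2}{dx^2}+\frac2{x+\rho}\frac d{dx}.
\end{equation}
Problem \eqref{P} is the case $\rho=0$, $x=r$. The substitution $U\mapsto U(x_0+t\,\cdot)/h$ preserves the form of \eqref{eq}. It multiplies $\lambda_j$ by $t^2$, and $\mu_j$ and $\kappa$ by $t^2h^2$.

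The energy $E=\frac12|U'|^2-\frac12\Lambda U\cdot U+F(U)$ satisfies $E'=-\frac2{x+\rho}|U'|^2$, and
\begin{equation}\label{conv}
\tfrac12\Delta|U|^2=|U'|^2+\Lambda U\cdot U-4F=2E+2\Lambda U\cdot U-6F.
\end{equation}
For the linearized operator $L=\Delta-\Lambda+D^2F(U)$ we have
\begin{equation}\label{modes}
LU'=\frac{2U'}{(x+\rho)^2},\qquad L\big(U+(x-x_0)U'\big)=2\Lambda U-\frac{2(x_0+\rho)}{(x+\rho)^2}U'.
\end{equation}
The Wronskian $W(\Phi,Z)=\Phi'\cdot Z-\Phi\cdot Z'$ satisfies
\begin{equation}\label{wr}
W'+\tfrac2{x+\rho}W=Z\cdot L\Phi-\Phi\cdot LZ.
\end{equation}
We pass to subsequences, and drop the index $m$, without comment. The constants $C,c>0$ do not depend on $m$.

\subsection{Compactness}
A sequence of solutions $U_m$ of \eqref{eq} on closed intervals $J_m$ is \emph{admissible} if $\kappa_m\to\infty$, the other parameters converge, $J_m$ converges to a nontrivial interval $J$, the $U_m$ are locally uniformly bounded, and each finite end of $J$ is of one of the following types:
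\begin{itemize}
\item[(O)] the end of $J_m$ is the centre $x=-\rho_m$, and $U_m'=0$ there;
\item[(D)] $U_m=0$ at the end of $J_m$;
\item[(T)] at the end of $J_m$, $\operatorname{dist}(U_m,\Sigma)\le1/\kappa_m$ and $U_m$ has a nonzero limit.
\end{itemize}
In the last two cases we require $x+\rho>0$ at the end of $J$.

\begin{lemma}\label{l:comp}
An admissible sequence converges locally uniformly on $J$ to a function $U_\infty$ with values in $\Sigma$. Away from the centre, $U_m$ and $E_m$ are locally equi-Lipschitz. If $U_\infty\equiv0$, then $\lim E_m\le0$ there. Otherwise the following hold.
\begin{itemize}
\item[(a)] $U_\infty=we$, where $w\in C^2$ has only simple zeros and does not vanish at the centre. On each nodal interval of $w$, $e$ is a constant vector $\pm e_j$ and $\Delta w=\lambda_jw-\mu_jw^3$. Away from the zeros and the (T) ends, the convergence is in $C^2$ and the other components are $O(e^{-c\sqrt{\kappa_m}})$.
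\item[(b)] The directions $U_\infty/|U_\infty|$ on the two sides of an interior zero are different.
\item[(c)] Near a zero $z$ we have $(|U_m|^2)''\ge c$. Let $z_m$ be the minimum point of $|U_m|$ there, and let $\varepsilon_m=\kappa_m^{-1/4}$. Then $U_m(z_m+\varepsilon_mt)/\varepsilon_m\to V$ in $C^2_{loc}$, where
\begin{equation}\label{layer}
V_j''=V_j\sum_{i\ne j}a_{ij}V_i^2\quad\text{on }\R
\end{equation}
and $V$ is extended oddly if $z$ is an end. Either $V$ has one nonzero component, which is affine and nonconstant, or it has two, $V_j$ and $V_l$. In the second case $z$ is not an end, $V_jV_l\ne0$, $|V_j|'<0<|V_l|'$ and $V_j(+\infty)=V_l(-\infty)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Bounds.} Locally $\Delta|u_j|\ge-C|u_j|$ in the sense of distributions. So, away from the centre,
\begin{equation}\label{semi}
\varrho\,|u_j|'+Cx\ \text{ is nondecreasing},\qquad \varrho=\big((x+\rho)/(1+\rho)\big)^2.
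\end{equation}
Hence $U'$ is bounded on compact subintervals of the interior. There $\int G\le C$ by \eqref{conv}, so $E$ is bounded as well.

Let $I$ join an interior point to an end $x_1$ of type (D) or (T), and put $K=\max_I|U'|$. By \eqref{semi}, $K\le C(1+|U'(x_1)|)$ and $\int_I|U'|\le C$. Thus $|E|\le C(1+K)$ on $I$. Since $G(U(x_1))\le C$, we get $|U'(x_1)|^2\le C(1+K)$, and so $K\le C$.

Therefore, away from the centre, $U_m$ and $E_m$ are locally equi-Lipschitz and $G$ is locally bounded. The limit takes values in $\Sigma$. If it vanishes, \eqref{conv} gives $\lim E_m\le0$.

\emph{Proof of (a).} Where $|u_j|\ge c$, the other components satisfy $\Delta|u_i|\ge c\kappa|u_i|$. They are therefore exponentially small, or $O(1/\kappa)$ near a (T) end. So $u_j$ converges in $C^2$ to a solution of the scalar equation, and $E_m$ converges to its energy.

Let $z$ be a zero, other than the centre, that bounds a component of $\{U_\infty\ne0\}$. The one-sided slope at $z$ is nonzero by uniqueness for the ODE, so $\lim E_m(z)>0$. By \eqref{conv}, $(|U_m|^2)''\ge c$ near $z$. Thus $z$ is an isolated zero, and the two slopes have the same size because $\lim E_m$ is continuous. By Sturm comparison the components of $\{U_\infty\ne0\}$ cannot accumulate. Connectedness now gives (a) away from the centre.

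Near the centre put $r=x+\rho_m$. For a suitable $C$, the function $r|u_j|/\sin(Cr)$ is nondecreasing on a fixed interval $(0,\delta)$. Smallness of a component at one small radius therefore propagates to the centre. This gives convergence up to the centre, and the limit does not vanish there unless it vanishes identically.

\emph{Proof of (c) and (b).} Put $d_m=|U_m(z_m)|$, so that $|U_m|^2\ge d_m^2+c(x-z_m)^2$ near $z$. If $d_m/\varepsilon_m\to\infty$, then $U_m(z_m+d_mt)/d_m$ is admissible. By (a) its limit is affine on $\R$, and its square is at least $1+ct^2$. This is impossible.

So the limit $V$ exists, and it satisfies $|V'|\le C$, $|V|^2\ge ct^2$ and $|V_iV_j|\le C$ for $i\ne j$. Each $|V_j|$ is convex. At each end of $\R$, one component thus grows linearly and the others tend to zero. A component that tends to zero at both ends vanishes. This gives the stated alternative, and an odd $V$ is of the first kind.

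In both cases $V$ has different directions at $+\infty$ and $-\infty$. By \eqref{semi}, the growing components keep their signs, and slopes of size at least $c$, over a fixed distance from $z_m$. So these are also the directions of $U_\infty$, which proves (b).
\end{proof}

\subsection{The Linearized System}
Suppose that $V$ solves \eqref{layer} on an interval, has only two nonzero components, and satisfies $|V_j|'<0<|V_l|'$. Let $\Phi=\alpha_1V_j'e_j+\alpha_2V_l'e_l$ vanish at the ends. Differentiating \eqref{layer} and integrating by parts, we find that the second variation is
\begin{equation}\label{gs}
Q(\Phi)=\int V_j'^2\alpha_1'^2+V_l'^2\alpha_2'^2+2a_{jl}|V_jV_j'V_lV_l'|(\alpha_1-\alpha_2)^2 .
\end{equation}
The other components of $\Phi$ decouple and have nonnegative potentials.

If $\Phi$ is a bounded solution of the linearization of \eqref{layer} on $\R$, then $Q(\eta\Phi)=\int\eta'^2|\Phi|^2$. This tends to zero for cut-off functions $\eta$ on large scales. We recover the nondegeneracy proved in \cite{BLWZ}: \emph{for $V$ as in Lemma \ref{l:comp}(c), every bounded solution of the linearized system is a multiple of $V'$.} For affine $V$ this is immediate.

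Given a limit $we$, write $L_w=\Delta-\lambda_j+3\mu_jw^2$ on the nodal intervals where $e=\pm e_j$.

\begin{lemma}\label{l:lin}
Let $U_m\to we\not\equiv0$ be admissible. Let $\Phi_m$ be locally uniformly bounded, with $L_m\Phi_m\to0$ locally uniformly, $\Phi_m'=0$ at the centre, and $\Phi_m\in\R U_m'$ at the (D) ends.
\begin{itemize}
\item[(a)] Away from the zeros of $w$ and the (T) ends, $\Phi_m\to\phi e$ in $C^1$, where $\phi\in C^1(J)$ and $L_w\phi=0$. At a (T) end, $\phi=\lim\Phi_m\cdot e$.
\item[(b)] At a zero $z$ of $w$,
$$W\big(\Phi_m,U_m+(x-z_m)U_m'\big)(z_m)\to-2\phi(z)w'(z).$$
In particular, $\phi$ vanishes at a (D) end if the $\Phi_m$ do.
\item[(c)] If $\phi\equiv0$ and $\Phi_m\to0$ at the (T) ends, then $\Phi_m\to0$ locally uniformly on $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $|u_j|\ge c$, a component $\phi_i$ with $i\ne j$ solves an equation with potential of order $\kappa$ and bounded right-hand side. So it is $O(1/\kappa)$. At distance $d$ from a (T) end $x_1$ there is an additional term $O(|\phi_i(x_1)|e^{-c\sqrt\kappa d})$. The coupling terms in the equation for $\phi_j$ tend to zero in $L^1$. This proves (a) on each nodal interval, and (c) away from the zeros.

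Near a zero $z$, the Wronskians
$$A_m=W(\Phi_m,U_m'),\qquad B_m=W\big(\Phi_m,U_m+(x-z_m)U_m'\big)$$
are equi-Lipschitz by \eqref{modes} and \eqref{wr}. Their limits are therefore continuous. The one-sided values of these limits at $z$ are $\phi'w'-\phi w''$ and $-2\phi w'$. Hence $\phi$ and $\phi'$ are continuous at $z$, and (b) holds.

Now let $\phi\equiv0$, so that $B_m\to0$ uniformly near $z$. Suppose that $|\Phi_m(x_m)|\ge c$ for some $x_m\to z$, and put $d_m=|x_m-z_m|$. The quantity $B_m$ is unchanged by the rescaling $x=z_m+dt$, $U\mapsto U/d$.

If $d_m=O(\varepsilon_m)$, take $d=\varepsilon_m$. The limit of $\Phi_m$ is a nonzero bounded solution of the linearized layer system. (At a (D) end it vanishes at $t=0$ by (b), and we extend it oddly.) So it equals $\alpha V'$ with $\alpha\ne0$. Then $B_m$ tends to the constant
$$\alpha\,(V''\cdot V-2|V'|^2)=-2\alpha|V'(\infty)|^2\ne0,$$
a contradiction.

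If $d_m/\varepsilon_m\to\infty$, take $d=d_m$. The rescaled sequence is admissible, and its limit $\tilde w$ is a nonzero linear function. The limit $\tilde\phi$ of $\Phi_m$ is affine and bounded on the half-line containing the image of $x_m$, so it is a nonzero constant there. Again $B_m\to-2\tilde\phi\tilde w'\ne0$.
\end{proof}

\subsection{The Local Scale of a Solution}
Let $U$ be a nonzero solution of \eqref{P}, and $M=\max|U|$. Then $E\ge E(R)>0$. By \eqref{conv} at a maximum point, $M\ge c$. Put
$$\sigma(r)=r+\frac1M,\qquad h(r)=\max_{s}\,|U(s)|\min\Big\{1,\frac{\sigma(s)}{\sigma(r)}\Big\}^{3/4}.$$
Then $|U|\le h$, $h(R_0)=M$, $h$ is nonincreasing, and $\sigma^{3/4}h$ is nondecreasing. In particular,
\begin{equation}\label{h}
\sigma h\ge(\sigma M)^{1/4}\ge1,\qquad h\ge cM^{1/4},\qquad h(s)\le\Big(\frac{\sigma(r)}{\sigma(s)}\Big)^{3/4}h(r)\ \ (s\le r).
\end{equation}

If $|s-r|\le K/h(r)$, then $\sigma(s)/\sigma(r)$ and $h(s)/h(r)$ are bounded above and below in terms of $K$. Indeed, $\sigma(s)\le(1+K)\sigma(r)$. If $\sigma(r)h(r)\ge2K$, then $\sigma(s)\ge\sigma(r)/2$. Otherwise $\sigma(r)M\le(2K)^4$, while $\sigma(s)\ge1/M$.

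To \emph{rescale at $r$} means to pass to $U(r+x/h(r))/h(r)$.

\begin{lemma}\label{l:scale}
Let $U_m$ be nonzero solutions of \eqref{P} with $\kappa_m\to\infty$, and let $r_m\in[R_0,R]$. The sequence rescaled at $r_m$ is admissible, and its limit $we$ is nonzero. Each nodal interval of $w$ ends on the right at a zero.
\end{lemma}

\begin{proof}
Admissibility follows from the comparability just proved.

Consider first any nonzero limit $w$. If $J$ is bounded on the right, then $w$ vanishes at its right end. Otherwise $h(r_m)\to\infty$ and the limiting $\lambda_j$ are zero. Suppose that $w$ had no zero on a half-line $(x_1,\infty)$, and that $\rho<\infty$. Then $y=(x+\rho)|w|$ would be positive and concave, hence nondecreasing. Integrating the equation would give $y'\ge cy^3/(x+\rho)$, which forces blow-up. If $\rho=\infty$, we would similarly get $|w|''\le-c$. Both are impossible, so the last assertion holds.

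Now suppose that the limit at $r_m$ is zero. Then $M_m\to\infty$, since otherwise $J$ is compact and the rescaled maxima are at least $1$. Write $h_m=h(r_m)\to\infty$ and $\sigma_m=\sigma(r_m)$. Let $s_m$ attain the maximum that defines $h_m$. By the monotonicity of $h$ and $\sigma^{3/4}h$,
$$|U(s_m)|=h(s_m)\ge h_m,\qquad \sigma(s_m)^3h(s_m)^4\ge\sigma_m^3h_m^4 .$$
So the limit at $s_m$ is nonzero. Its first positive zero gives a minimum point $t_m\ge c\sigma(s_m)$ of $|U|$ with $E(t_m)\ge ch(s_m)^4$.

On the other hand, at $r_m'=\min\{R,r_m+1/h_m\}$ Lemma \ref{l:comp} gives $E=o(h_m^4)$ and $U\cdot U'=o(h_m^3)$. As $E$ is nonincreasing, $t_m<r_m'$. The function $\Pi=r^3E+\frac34r^2U\cdot U'$ satisfies
$$\Pi'=\tfrac14r^2\big(|U'|^2-3\Lambda U\cdot U\big)\ge-Cr^2h^2 .$$
Using \eqref{h}, we obtain
$$o(\sigma_m^3h_m^4)=\Pi(r_m')\ge\Pi(t_m)-C\sigma_m^3h_m^2\ge c\sigma_m^3h_m^4,$$
a contradiction.
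\end{proof}

\subsection{Nodal Properties}

\begin{proposition}\label{p:word}
For large $\kappa$, every nonzero solution of \eqref{P} has the following properties. All critical points of $|U|^2$ in $[R_0,R]$ are nondegenerate. The word of $U$ is well defined and reduced, and its length $k$ satisfies $M\le Ck^4$. Assertion (C) of Theorem \ref{t:main} holds.
\end{proposition}

\begin{proof}
For each claim we take counterexamples with $\kappa_m\to\infty$ and apply Lemma \ref{l:scale} at the point where the claim fails.

The limit $w$ has positive energy, so $ww''<0$ at each of its critical points. By Lemma \ref{l:comp}, each bounded nodal interval of $w$ yields exactly one peak, which is nondegenerate and has the letter of that interval. Each zero yields exactly one nondegenerate minimum of $|U|^2$. There are no other critical points.

There is also a $K$ such that each interval $[r,r+K/h(r)]\subset[R_0,R]$ contains a peak. Otherwise a limit would have an unbounded nodal interval. So consecutive peaks lie in adjacent nodal intervals of one limit, and their letters differ by Lemma \ref{l:comp}(b). Moreover $k\ge ch(R)\ge cM^{1/4}$.

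The zeros of a nonzero $u_j$ are simple. For (C) it suffices to show that each nodal interval $I$ of $u_j$ contains a peak with letter $\pm j$. Rescale at a maximum point of $|u_j|$ on $I$. Let $f$ be $|u_j|/\max_I|u_j|$ on $I$ and $0$ elsewhere. Then $0\le f\le1=f(0)$, and $\Delta f\ge-Cf$ locally.

By the maximum principle on a short interval around $0$, we have $f\ge1/2$ at some fixed point $x_1$ with $w(x_1)\ne0$. If $e(x_1)\ne\pm e_j$, then $\Delta f\ge c\kappa f$ near $x_1$, which forces $f(x_1)\to0$. So $e(x_1)=\pm e_j$. Then $u_j$ does not vanish between $x_1$ and the peak of that nodal interval of $w$, and this peak lies in $I$.
\end{proof}

\section{Proof of Theorem \ref{t:scalar}}

\subsection{A Sturm-type Lemma}
The conclusion of the next lemma at $b$ reproduces its hypothesis at $a$, and neither involves the coefficients.

\begin{lemma}\label{l:bump}
Let $\lambda,\mu>0$ and $0\le a<b$. Let $u>0$ solve $u''+\frac2ru'=\lambda u-\mu u^3$ on $(a,b)$, with $u(b)=0$. Assume that $u(a)=0$ if $a>0$, and that $u'(0)=0$ if $a=0$. Let $v\not\equiv0$ solve the linearized equation, with $v(a)v'(a)\ge0$, and with $v'(0)=0$ if $a=0$. Then $v$ has exactly one zero in $(a,b)$, and $v(b)v'(b)>0$.
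\end{lemma}

\begin{proof}
We may take $\mu=1$. By Sturm comparison with $u$, $v$ vanishes in $(a,b)$. The Pr\"ufer angle of $v$, defined by $\tan\vartheta=v/(r^2v')$, starts in $[0,\pi/2]$ and ends above $\pi$. We must show that it ends below $3\pi/2$. By monotone dependence on the initial angle, we may assume $v'(a)=0$.

\emph{Step 1: energy inequalities.} Put $y=ru$, so that $y''=\lambda y-y^3/r^2$, and let
$$\mathcal E=y'^2-\lambda y^2+\frac{y^4}{2r^2},\qquad H=r^{2/3}\Big(\mathcal E-\frac{2yy'}{3r}-\frac{y^2}{9r^2}\Big).$$
A computation gives
$$\mathcal E'=-y^4/r^3,\qquad H'=\tfrac4{27}r^{-7/3}(1-9\lambda r^2)y^2 .$$
Both functions are positive at $b$, and $H(a)\ge0$. Hence both are positive on $(a,b]$. Distinguishing the two signs of $y'$, we get
\begin{equation}\label{poh}
\mathcal E>0,\qquad 2r\mathcal E>yy'\qquad\text{on }(a,b].
\end{equation}
The energy of $u$ is positive as well. So every critical point of $u$ or of $y$ is a strict maximum, and each of these functions has only one.

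\emph{Step 2: a Wronskian inequality.} In this proof let $L=\frac{d^2}{dr^2}-\lambda+3y^2/r^2$, so that $W(f,g)'=gLf-fLg$. With $\zeta=ry'$,
$$Ly=2y^3/r^2,\qquad Ly'=2y^3/r^3,\qquad L\zeta=2\lambda y.$$
Normalize $\phi=rv$ to have the same Cauchy data as $\zeta$ at $a$, and set $\chi=\zeta-\phi$. Then $L\phi=0$, $L\chi=2\lambda y$ and $\chi(a)=\chi'(a)=0$.

Suppose that $a<\tau\le s\le b$ and
\begin{equation}\label{sign}
\chi\ge0\text{ on }(a,\tau),\qquad\chi\le0\text{ on }(\tau,s),\qquad \tau=s\ \text{ or }\ y'(s)\le0.
\end{equation}
For $z=y'-y/\tau$ we have $Lz=2y^3r^{-2}(1/r-1/\tau)$, so $\chi Lz\ge0$ on $(a,s)$. Hence
$$W(\chi,z)(s)\le2\lambda\int_a^syz<\lambda y(s)^2 .$$
At $s$ we also have
$$W(\zeta,z)-\lambda y^2=\Big(1+\frac s\tau\Big)(y'^2-\lambda y^2)+\frac{y^4}{s\tau}-\frac{yy'}\tau .$$
Since $\tau\le s$, these two relations and \eqref{poh} give
\begin{equation}\label{star}
W(\phi,z)(s)>\Big(1+\frac s\tau\Big)\mathcal E(s)-\frac{y(s)y'(s)}\tau>0.
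\end{equation}

\emph{Step 3: $\phi$ has only one zero in $(a,b]$.} Let $B=W(\phi,\zeta)$. Then
$$B(a)=0,\qquad B'=-2\lambda y\phi,\qquad(\zeta/\phi)'=-B/\phi^2 .$$
Let $\tau_0$ be the first zero of $\phi$ in $(a,b)$. On $(a,\tau_0]$ we have $B<0$, hence $\chi>0$. Inequality \eqref{star} with $\tau=s=\tau_0$ reads $\tau_0\phi'(\tau_0)u'(\tau_0)>0$. Therefore $u'<0$ on $[\tau_0,b]$.

Let $s$ be the next zero of $\phi$, or $s=b$ if there is none. The function $B$ increases on $(\tau_0,s)$. So if $B(s)\le0$, then $\zeta/\phi$ increases there, and $\chi=\phi(\zeta/\phi-1)$ changes sign at most once on $(a,s)$.

Suppose that $\phi(s)=0$. Then $\phi'(s)>0$ and $B(s)=s\phi'(s)y'(s)$. If $y'(s)\le0$, then \eqref{sign} holds for some $\tau$ by the preceding remark. If $y'(s)>0$, then $\zeta>0>\phi$ on $(\tau_0,s)$, and \eqref{sign} holds with $\tau=s$. In both cases \eqref{star} gives $y'(s)>y(s)/\tau\ge y(s)/s$. This means $u'(s)>0$, a contradiction. So $\phi<0$ on $(\tau_0,b]$.

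\emph{Step 4: $B(b)>0$.} Otherwise \eqref{sign} holds with $s=b$ and some $\tau$. If $\tau=b$, then $\phi\le\zeta$ and
$$B(b)=-2\lambda\int_a^by\phi\ge-2\lambda\int_a^by\zeta=\lambda\int_a^by^2>0.$$
If $\tau<b$, then $\chi(b)\le0$, that is, $\phi y'\le by'^2$ at $b$. There \eqref{star} reads
$$\phi'y'+\phi y'/\tau>(1+b/\tau)y'^2 .$$
Hence $\phi'y'>y'^2$, and $B(b)=b\phi'y'-\phi y'>0$. Both cases are contradictory.

Finally $B(b)=b^2y'(b)v'(b)$, so $v'(b)<0$. By Step 3, $v(b)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:scalar}}
For $A>0$, solve the initial value problem with $w(0)=A$, $w'(0)=0$ in the ball, or with $w(R_0)=0$, $w'(R_0)=A$ in the annulus. Switch to the next pair of coefficients at each of the first $k-1$ zeros. The energy is continuous and nonincreasing, so the solution is global. Its zeros $z_1<z_2<\cdots$ in $(R_0,\infty)$ are simple.

The terms that are switched vanish at the zeros. Hence $v=\partial_Aw$ is a $C^1$ solution of $L_wv=0$. Applying Lemma \ref{l:bump} successively, we see that $v$ has exactly one zero in each of the first $k$ nodal intervals, and none at $z_1,\dots,z_k$. Thus
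$$z_k'(A)=-v(z_k)/w'(z_k)<0$$
wherever $z_k$ is defined.

Consider the open set $\mathcal A=\{A:z_k(A)<R+1\}$. It contains no small $A$, because $w^2\ge\lambda_{(1)}/\mu_{(1)}$ at the maximum on the first nodal interval. As $A\to\infty$, rescaling gives a limit with $\lambda_{(i)}=0$. This limit oscillates, as in the proof of Lemma \ref{l:scale}, so $z_k(A)\to R_0$.

At a finite endpoint of a component of $\mathcal A$ we have $z_k=R+1$, since the zeros are simple and cannot merge. As $z_k$ is decreasing, this must be a left endpoint. So $\mathcal A$ is a half-line, and $z_k$ maps it bijectively onto $(R_0,R+1)$. Exactly one $A$ has $z_k(A)=R$.

For this $A$ we have $v(R)\ne0$, and $v$ has $k$ zeros in $(R_0,R)$. By Sturm's oscillation theorem, $w$ is nondegenerate and has Morse index $k$.\qed

\section{Proof of Theorem \ref{t:main}}

\subsection{The Idea of the Proof}
We first show that \emph{all} solutions are nondegenerate beyond one threshold. The number of solutions with a given word is then independent of $\kappa$. So we may compute it with the word fixed and $\kappa$ as large as we like.

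We shall use the following \emph{continuation principle}, a consequence of the implicit function theorem. Suppose that, along a compact path of parameters, the solutions in some class are nondegenerate and form a compact, relatively open subset of the set of all solutions. Then their number and their Morse indices are constant along the path.

\subsection{Nondegeneracy, Uniformly in the Word}

\begin{proposition}\label{p:nd}
For large $\kappa$, every solution of \eqref{P} is nondegenerate.
\end{proposition}

\begin{proof}
The zero solution is nondegenerate. Suppose that $\kappa_m\to\infty$, $U_m\ne0$, and $L_m\Phi_m=0$ with $0\ne\Phi_m\in(H^1_{0,r})^N$.

If $M_m$ is bounded, normalize $\max|\Phi_m|=1$. By Lemma \ref{l:comp}, the limit $w$ is, up to sign, a solution from Theorem \ref{t:scalar}. The function $\phi$ of Lemma \ref{l:lin} lies in the kernel of $L_w$, so it vanishes. This contradicts Lemma \ref{l:lin}(c).

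So $M_m\to\infty$. By \eqref{h}, $h\to\infty$ uniformly, and all rescaled limits have $\lambda_j=0$.

\emph{Step 1: the dilation mode.} Let $Z=U+rU'$, so that $LZ=2\Lambda U$. Rescale at any points $r_m$. Away from the zeros of $w$, the function $\tilde Z=Z/(\sigma(r_m)h(r_m)^2)$ converges to $\zeta e$. Here $\zeta$ is a positive multiple of $w+(x+\rho)w'$ if $\rho<\infty$, and $\zeta=w'$ if $\rho=\infty$. It solves $L_w\zeta=0$ and does not vanish at the zeros of $w$.

Consequently $|Z|\le C\sigma h^2$ everywhere, and $|Z|\ge c\sigma h^2$ at $R$. Also $\max|Z|\ge c\sigma(r)h(r)^2$ on each subinterval of length $1/(2h(r))$ of
$$I(r)=\{s\in[R_0,R]:|s-r|\le1/h(r)\}.$$

Normalize $\max|\Phi|/(\sigma h^2)=1$. Put $B=r^2W(\Phi,Z)$ and $B_0=B(R_0)$, so that $B_0=0$ in the ball. Since $B'=-2r^2\Lambda U\cdot\Phi$, \eqref{h} gives
\begin{equation}\label{B}
|B-B_0|\le C\int_{R_0}^rs^2\sigma h^3\,ds\le C\sigma^4h^3 .
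\end{equation}
Thus $|B|\le C\omega\sigma^4h^5$, where
$$\omega=h^{-2}+|B_0|\sigma^{-4}h^{-5}.$$

Let $\theta(r)\in\R$ attain the minimum in
$$D(r)=\min_{\theta\in\R}\ \max_{I(r)}\frac{|\Phi-\theta Z|}{\sigma(r)h(r)^2}.$$
The bounds on $Z$ give $|\theta|\le C$, $|\theta(R)|\le CD(R)$, and
\begin{equation}\label{chain}
|\theta(r)-\theta(r')|\le C\big(D(r)+D(r')\big)\qquad\text{for }r\le r'\le r+\frac1{2h(r)}.
\end{equation}

\emph{Step 2: $D\le C\omega$.} Otherwise choose $r_m$ with
$$\frac{D(r_m)}{\omega(r_m)}\ge\frac12\sup\frac D\omega\to\infty .$$
Rescale at $r_m$ and set $\Psi=(\Phi-\theta Z)/(D\sigma h^2)$, with $\theta,D,\sigma,h$ evaluated at $r_m$. The values of $\omega$ are comparable on bounded rescaled intervals. So $\Psi$ is locally bounded, by \eqref{chain} and the choice of $r_m$. In the rescaled variable, locally,
$$L\Psi=O\Big(\frac1{D\sigma h^3}\Big)=O\Big(\frac\omega D\Big)\to0,\qquad
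\frac{r^2}{\sigma^2}\,W(\Psi,\tilde Z)=\frac B{D\sigma^4h^5}\to0 .$$
At the (D) ends, both $\Psi$ and $\tilde Z$ are parallel to $U'$.

By Lemma \ref{l:lin}(a), $\Psi\to\psi e$ with $L_w\psi=0$ and $W(\psi,\zeta)=0$. Thus $\psi=\alpha\zeta$ for a constant $\alpha$. By Lemma \ref{l:lin}(c), $\Psi-\alpha\tilde Z\to0$ uniformly on the rescaled $I(r_m)$. But the maximum of $|\Psi-\alpha\tilde Z|$ there is at least $1$, by the definition of $D$. This proves the claim.

Now sum \eqref{chain} from $r$ to $R$. Since $\omega(r)\le C\int_{I(r)}\omega h$, the normalization of $\Phi$ gives
\begin{equation}\label{sum}
1\le C\sup(|\theta|+D)\le C\int_{R_0}^R\omega h\,dr .
\end{equation}
In the ball the last integral is at most $R/h(R)\to0$, and the proof is finished.

\emph{Step 3: the annulus.} Here $\sigma\asymp1$ and $h\asymp M$, so \eqref{sum} gives $|B_0|\ge cM^4$. We may assume $B_0>0$. By \eqref{B}, $B/B_0\to1$ uniformly, and $\omega\asymp B_0M^{-5}$.

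Let $R_0=z_0<\dots<z_k=R$ be the local minimum points of $|U|$, and set
$$\ell_i(\Phi)=W\big(\Phi,U+(r-z_i)U'\big)(z_i),\qquad\theta_i=\ell_i(\Phi)/\ell_i(Z).$$
By Lemma \ref{l:lin}(b) and Step 2, the denominators are nonzero and $|\theta_i-\theta(z_i)|\le C\omega$. The boundary conditions give $\theta_0=\theta_k=0$. So $\theta_{i+1}\le\theta_i$ for some $i=i_m$.

Rescale at $z_i$. The functions $(\Phi-\theta_iZ)/(\omega\sigma h^2)$ satisfy the hypotheses of Lemma \ref{l:lin}. Their limit $\psi$ has $\psi(0)=0$ and $W(\psi,w')>0$. On the nodal interval $(0,z)$ of $w$ we have $w''=-\mu_jw^3$. Hence $\psi=\alpha(w+xw')$ there, and $\alpha>0$ because $W(\psi,w')(0)=2\alpha w'(0)^2$. By Lemma \ref{l:lin}(b),
$$\frac{\theta_{i+1}-\theta_i}{\omega(z_i)}\to\frac{\psi(z)}{w'(z)}=\alpha z>0,$$
a contradiction.
\end{proof}

\subsection{Problems on Short Intervals}
Fix a reduced word of length $k$. Let $w$ be given by Theorem \ref{t:scalar}, with $(\lambda_{(i)},\mu_{(i)})=(\lambda_j,\mu_j)$ when the $i$-th letter is $\pm j$. Define $U_*=we$ to be $\pm|w|e_j$ on the corresponding nodal interval.

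Put $K=\max|w|+1$. Consider the convex set of vectors with $|u_j|\le2K$ for one given $j$ and $|u_i|\le2/\kappa$ for $i\ne j$. On it $D^2F\le C_0$, with a constant $C_0\ge12K^2\max_j\mu_j$ that does not depend on $\kappa$ or $j$.

Let $\delta=1/(2\sqrt{C_0})$. On $[s,s+\delta]$, the function $\cos(\sqrt{C_0}(r-s))\ge2/3$ is a supersolution of $-\Delta-C_0$, whatever the value of $\rho$. So on intervals of length at most $\delta$ this operator is positive definite under Dirichlet conditions. Moreover its nonnegative subsolutions do not exceed $3/2$ times their boundary maximum. (The centre does not count as a boundary point.)

Choose nodes $R_0=s_0<s_1<\dots<s_{q+1}=R$, with $q\ge2$, such that $s_{i+1}-s_{i-1}\le\delta$ and $\xi_i^*=w(s_i)\ne0$ for $1\le i\le q$. Each $[s_{i-1},s_{i+1}]$ contains at most one zero of $w$, and none if it contains the centre. Write data at the interior nodes as $p_i=\xi_ie(s_i)+\eta_i$ with $\eta_i\perp e(s_i)$. For a small fixed $\gamma>0$, let
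$$\mathcal P_\kappa=\{p=(\xi,\eta):|\xi-\xi^*|\le\gamma,\ |\eta|\le1/\kappa\}.$$
At $s_0$ and $s_{q+1}$ we keep the boundary conditions of \eqref{P}.

\begin{lemma}\label{l:loc}
Let $I$ be $[s_i,s_{i+1}]$ or $[s_{i-1},s_{i+1}]$. For large $\kappa$ and all $p\in\mathcal P_\kappa$, the system has exactly one solution on $I$ with boundary data $p$ and $\max_j|u_j|\le2K$. Its second variation on $I$ is positive definite.
\end{lemma}

\begin{proof}
By the choice of $\delta$, each $|u_j|$ is at most $3/2$ times its boundary maximum. So the bound $2K$ is never attained, here or along the deformations below.

Suppose first that only one component of $U_*$ is nonzero on $I$. The other components of a solution are then at most $2/\kappa$. Hence $D^2F(U)\le C_0$, and the second variation is positive definite. This remains true for the data $tp$, $0\le t\le1$. For $t=0$ the only solution is $0$, and the continuation principle applies.

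Otherwise both ends of $I$ are interior nodes, and they carry different components $j$ and $l$. Let $s$ be the left end. For $t\in[0,1]$, multiply $\Lambda$, the $\mu_i$ and $\eta$ by $t$, and replace $2/r$ by $2/(r-s+s/t)$. These are problems of the form \eqref{eq} with two (T) ends.

For large $\kappa$ all their solutions are nondegenerate. Indeed, normalized kernel elements would converge by Lemma \ref{l:lin} to a Dirichlet solution of the limiting scalar linearized equation. That solution vanishes by the choice of $\delta$, contradicting Lemma \ref{l:lin}(c).

It remains to treat $t=0$. Then each $|u_i|$ is convex. So only $u_j$ and $u_l$ are nonzero, and $|u_j|'<0<|u_l|'$ on $I$. By \eqref{gs}, with $\kappa a_{jl}$ in place of $a_{jl}$, the second variation is positive definite for every $\kappa\ge0$. For $\kappa=0$ there is exactly one solution. Two applications of the continuation principle finish the proof.
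\end{proof}

Let $\mathcal F_\kappa(p)_i$ be the value at $s_i$ of the solution on $[s_{i-1},s_{i+1}]$. Write $\mathcal F_\kappa=(\mathcal F_\kappa^\parallel,\mathcal F_\kappa^\perp)$ in the coordinates $(\xi,\eta)$.

Define $\mathcal F_\infty(\xi)$ in the same way for the scalar problem. On each interval its coefficients are those that $w$ has there on $\{w>0\}$ and on $\{w<0\}$. By the choice of $\delta$, these scalar problems are strictly convex in the range $[-2K,2K]$. Their solutions have at most one zero, which is simple. So $\mathcal F_\infty$ is $C^1$ near its fixed point $\xi^*$. We take $\gamma$ so small that $\mathcal F_\infty(\xi)_i$ keeps the sign of $\xi_i^*$.

We claim that, as $\kappa\to\infty$,
\begin{equation}\label{C1}
\|\mathcal F_\kappa-(\mathcal F_\infty,0)\|_{C^1(\mathcal P_\kappa)}\to0,\qquad\sup_{\mathcal P_\kappa}|\mathcal F_\kappa^\perp|\le Ce^{-c\sqrt\kappa}.
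\end{equation}
Take any $\kappa_m\to\infty$ and $p_m\in\mathcal P_{\kappa_m}$. By Lemma \ref{l:comp}, the local solutions converge to the scalar ones, with exponentially small transversal part at the middle node.

Their derivatives with respect to $p$ solve the linearized system with bounded boundary data. These derivatives are bounded: otherwise we divide by their maximum and contradict Lemma \ref{l:lin}(c), as above. By Lemma \ref{l:lin}(a) they converge at the middle node to the derivatives of the scalar solutions. This proves \eqref{C1}.

\subsection{Exactly One Solution for Each Word}
Choose $\kappa_0$ as in Propositions \ref{p:word} and \ref{p:nd}. It does not depend on the word. Assertion (C) and the nondegeneracy in (B) are already proved.

By Proposition \ref{p:word}, the word of a solution is locally constant in the $C^2$ topology. The solutions with the given word satisfy $c\le M\le Ck^4$, so they form a compact set over each compact subinterval of $[\kappa_0,\infty)$. By the continuation principle, their number and their Morse indices are the same for all $\kappa\ge\kappa_0$. We may therefore let $\kappa\to\infty$.

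\emph{Existence and uniqueness.} The matrix $T=\mathrm{Id}-D\mathcal F_\infty(\xi^*)$ is invertible, because a vector in its kernel would glue to an element of the kernel of $L_w$. By \eqref{C1}, for small $\gamma$ and large $\kappa$ the map
$$(\xi,\eta)\mapsto\big(\xi-T^{-1}(\xi-\mathcal F_\kappa^\parallel(\xi,\eta)),\ \mathcal F_\kappa^\perp(\xi,\eta)\big)$$
is a contraction of $\mathcal P_\kappa$. So $\mathcal F_\kappa$ has exactly one fixed point $p_\kappa$ in $\mathcal P_\kappa$, and $p_\kappa\to(\xi^*,0)$.

For the data $p_\kappa$, the local solutions on overlapping intervals agree at both ends of the overlap. By Lemma \ref{l:loc} they agree on all of it. They therefore glue to a solution $U_\kappa$ of \eqref{P}. Since $U_\kappa\to U_*$, this solution has the given word for large $\kappa$.

Conversely, any solutions with that word converge to $U_*$ as $\kappa\to\infty$, by Lemma \ref{l:comp} and the uniqueness in Theorem \ref{t:scalar}. Their transversal parts at the nodes are exponentially small. So their values at the nodes form a fixed point of $\mathcal F_\kappa$ in $\mathcal P_\kappa$, and they coincide with $U_\kappa$. This proves (A).

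\emph{The Morse index.} By Lemma \ref{l:loc}, the second variation at $U_\kappa$ is positive definite on the functions that vanish at all interior nodes. The orthogonal complement of these functions, with respect to the second variation, consists of the piecewise solutions of the linearized system. On it the second variation is a symmetric matrix $\mathcal H$ in the values at the nodes.

The block diagonal part $\mathcal D$ of $\mathcal H$ is positive definite, again by Lemma \ref{l:loc}. By the definition of $\mathcal F_\kappa$,
$$\mathrm{Id}-D\mathcal F_\kappa(p_\kappa)=\mathcal D^{-1}\mathcal H .$$
This matrix is similar to $\mathcal D^{-1/2}\mathcal H\mathcal D^{-1/2}$. Its eigenvalues are thus real, and the number of negative ones is the Morse index of $U_\kappa$. By \eqref{C1} it converges to the invertible matrix $T\oplus\mathrm{Id}$. The same reasoning applied to $w$, together with Theorem \ref{t:scalar}, shows that $T$ has exactly $k$ negative eigenvalues. This proves (B) and completes the proof of Theorem \ref{t:main}.\qed

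\begin{proof}[Proof of Theorem \ref{t:1}]
There are $2N(2N-1)^{k-1}$ reduced words of length $k$. To obtain \eqref{count}, give a letter $\pm j$ the weight $t_j$ if its sign differs from that of the preceding letter $\pm j$, and the weight $1$ otherwise. A first occurrence is compared with the sign $+$. With $S=t_1+\dots+t_N$, the total weight of the reduced words of length $k$ is
$$(N+S)(N-1+S)^{k-1}.$$
The words that omit some index contribute $O(k^P(N-2)^k)$ to each coefficient of degree at most $P$. When $N=2$ they contribute nothing for large $k$.

For the other words, reversing all letters $\pm j$ changes only the weight of the first occurrence. So their generating function with respect to the nodal numbers is their total weight multiplied by $\prod_j2/(1+t_j)$. The coefficient of $t_1^{P_1}\cdots t_N^{P_N}$ is then given by \eqref{count}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

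\bibitem{BDW} Bartsch, T., Dancer, E.N., Wang, Z.-Q., A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system. Calc. Var. Partial Differential Equations, 37 (2010) 345--361.

\bibitem{BLWZ} Berestycki, H., Lin, T.-C., Wei, J., Zhao, C., On phase-separation models: asymptotics and qualitative properties. Arch. Ration. Mech. Anal., 208 (2013) 163--200.

\bibitem{CS} Casteras, J.-B., Sourdis, C., Construction of a solution for the two-component radial Gross--Pitaevskii system with a large coupling parameter. arXiv:1903.09553.

\bibitem{C} Coffman, C.V., Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions. Arch. Ration. Mech. Anal., 46 (1972) 81--95.

\bibitem{DWW} Dancer, E.N., Wei, J., Weth, T., A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 27 (2010) 953--969.

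\bibitem{K} Kwong, M.K., Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. Arch. Ration. Mech. Anal., 105 (1989) 243--266.

\bibitem{LMW} Li, H., Miyagaki, O.H., Wang, Z.-Q., Global bifurcations of nodal solutions for coupled elliptic equations. arXiv:2502.08912.

\bibitem{LW} Li, H., Wang, Z.-Q., Multiple nodal solutions having shared componentwise nodal numbers for coupled Schr\"odinger equations. arXiv:2005.13860.

\bibitem{LW2} Li, H., Wang, Z.-Q., Multiple existence and qualitative property of nodal solutions for coupled elliptic equations. arXiv:2504.02209.

\bibitem{LiuW} Liu, Z., Wang, Z.-Q., Vector solutions with prescribed component-wise nodes for a Schr\"odinger system. Anal. Theory Appl., 35 (2019) 288--311.

\bibitem{NTTV} Noris, B., Tavares, H., Terracini, S., Verzini, G., Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition. Comm. Pure Appl. Math., 63 (2010) 267--302.

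\bibitem{Q} Quittner, P., Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system. arXiv:2108.13727.

\bibitem{SW} Shioji, N., Watanabe, K., A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$. J. Differential Equations, 255 (2013) 4448--4475.

\bibitem{Ta} Tanaka, S., Uniqueness of sign-changing radial solutions for $\Delta u-u+|u|^{p-1}u=0$ in some ball and annulus. J. Math. Anal. Appl., 439 (2016) 154--170.

\bibitem{T1} Tang, M., Uniqueness of positive radial solutions for $\Delta u-u+u^p=0$ on an annulus. J. Differential Equations, 189 (2003) 148--160.

\bibitem{T2} Tang, M., Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$. arXiv:2409.06915.

\bibitem{TV} Terracini, S., Verzini, G., Multipulse phases in $k$-mixtures of Bose--Einstein condensates. Arch. Ration. Mech. Anal., 194 (2009) 717--741.

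\bibitem{WW} Wei, J., Weth, T., Radial solutions and phase separation in a system of two coupled Schr\"odinger equations. Arch. Ration. Mech. Anal., 190 (2008) 83--106.

\end{thebibliography}}
\end{document}
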